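# Logarithmic correction to the Landau–Pekar mass of an impurity in a condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A strong coupling expansion with bounded remainder is proved for the Bogoliubov–Fröhlich model of an impurity in a three-dimensional condensate. It holds at every fixed mass ratio, uniformly in the volume and the ultraviolet cutoff. The effective mass lies below the Landau–Pekar value by $(15/2\pi)\,m_B\ln\alpha+O(1)$, where $m_B$ is the boson mass and $\alpha$ the coupling parameter. The frequency-dependent mass is obtained with the same accuracy at all imaginary frequencies, and a related logarithm is found in the ground state energy. The results determine the absorption spectrum far below the first Relaxed Excited State. This region keeps a finite fraction of the oscillator strength at arbitrarily strong coupling.

## I. INTRODUCTION

An impurity atom coupled linearly to the Bogoliubov excitations of a condensate forms a polaron with a tunable coupling parameter $\alpha$ [1]. Casteels, Van Cauteren, Tempere and Devreese [2] described the regime of large $\alpha$ by Landau–Pekar product states. They obtained energies and effective masses for the ground state and the lowest Relaxed Excited States (RES), but their method gives no error estimate. The model has since been studied by diagrammatic Monte Carlo [3], the renormalization group [4,5] and variational memory kernels [6]. The renormalization group mass of Ref. [5] approaches the Landau–Pekar mass numerically. The dynamics has also been treated by linearizing the coupling in the impurity position [7].

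On the rigorous side, the cutoff can be removed and the renormalized Hamiltonian has a ground state [8]. The leading Landau–Pekar mass has been established for the optical polaron [9]. For ultraviolet-regular models with gapped phonons, Myśliwy and Seiringer conjectured the leading term and proved a version of it at nonzero momentum [10]. Polzer recently proved the conjectured upper bound and a lower bound linear in $\alpha$, assuming also complete monotonicity [11]. The condensate polaron has no gap, is not ultraviolet regular, and does not satisfy that monotonicity assumption. It is also not adiabatic at large $\alpha$: its radius is of order $1/\alpha$, and phonons of that wavelength have frequencies of order $\alpha^2$, like the impurity itself.

This paper determines the effective mass, including its first correction, up to a bounded error and without an adiabatic approximation. The rest of this section defines the model and states the result. Section II derives exact relations for the momentum carried by the phonons, and Sec. III uses them to prove the expansion. Section IV compares the outcome with Ref. [2].

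### A. The Hamiltonian of an impurity in a condensate

We use the units of Ref. [2], $\hbar=m_I=\xi=1$, with $m_I$ the impurity mass and $\xi$ the healing length. We write $m=m_B$ and
$$\gamma=\alpha\mu,\qquad \alpha=\frac{a_{IB}^2}{a_{BB}\xi},\qquad \mu=\frac{(1+m)^2}{4m}.$$
The system occupies a periodic cube of side $\ell$. Sums run over $k\in(2\pi/\ell)\mathbb Z^3$ with $0<|k|\le\Lambda$. The Hamiltonian is
$$H=-\tfrac12\nabla_x^2+\sum_k\omega_ka_k^\dagger a_k+\sum_kV_ke^{ik\cdot x}(a_k+a_{-k}^\dagger),\tag{1}$$
$$\omega_k=\frac{|k|\sqrt{k^2+2}}{2m},\qquad V_k^2=\frac{4\pi\gamma}{\ell^3}\,\frac{\omega_k}{k^2+2}.\tag{2}$$
We also set $u_k=V_k/\omega_k$.

In real field coordinates, $H$ is a Schrödinger operator in finitely many variables, with harmonic confinement of the field. Its ground state $\Psi$, of energy $E$, is therefore unique, positive and rapidly decaying. It is invariant under translations and the cubic group. At total momentum $P$, the Hamiltonian reduces to
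$$H(P)=\tfrac12(P-P_f)^2+\sum_k\omega_ka_k^\dagger a_k+\sum_kV_k(a_k+a_k^\dagger),\qquad P_f=\sum_kk\,a_k^\dagger a_k.\tag{3}$$
Let $E(P)$ be its lowest eigenvalue, let $\psi$ be the ground state of $H(0)$, and put $L=H(0)-E$.

### B. Effective mass

The effective mass is defined by $1/m^*=\partial_{P_1}^2E(0)$. If $\psi_j$ are the excited eigenstates of $L$ and $\epsilon_j$ their energies, the distribution of oscillator strength is
$$\sigma=\frac{\delta_0}{m^*}+\sum_j\frac{2|\langle\psi_j,P_{f,1}\psi\rangle|^2}{\epsilon_j}\,\delta_{\epsilon_j}.\tag{4}$$
This is the absorption spectrum for a uniform oscillating force on the impurity. Second order perturbation theory in $P$ shows that its total weight is one. The dynamical mass $\mathcal M(\nu)$ at imaginary frequency $\nu$ is defined by
$$\frac1{\mathcal M(\nu)}=D(\nu)=\int\frac{\nu^2\,d\sigma(\epsilon)}{\nu^2+\epsilon^2}
=1-\Big\langle P_{f,1}\psi,\frac{2L}{L^2+\nu^2}P_{f,1}\psi\Big\rangle .\tag{5}$$
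Thus $\mathcal M\ge1$, and by continuity $\mathcal M(0)=m^*$. We shall compare $\mathcal M$ with
$$\mathcal M_0(\nu)=\frac{4\sqrt2\,\gamma m^2}{3r}\Big[1-\frac2{(1+r)^2}\Big],\qquad r=\sqrt{1+2m\nu}.\tag{6}$$

**Theorem.** *Fix $m>0$. For all $\gamma\ge1$, $\Lambda\ge\gamma$, $\ell\ge100\gamma$ and $\nu\ge0$,*
$$\mathcal M(\nu)=\mathcal M_0(\nu)-\frac{15m}{2\pi}\ln_+\frac\gamma r+O(1),\tag{7}$$
*where $\ln_+=\max(\ln,0)$. In particular,*
$$m^*=\frac{2\sqrt2}{3}\,\gamma m^2-\frac{15m}{2\pi}\ln\gamma+O(1).\tag{8}$$
*Let $E_{\rm id}$ be the ground state energy in an ideal condensate, obtained by replacing $k^2+2$ by $k^2$ in (2). If also $\ell\ge100\gamma^3$, then*
$$E=E_{\rm id}+\sqrt2\,\gamma-\frac{15}{4\pi m}\ln\gamma+O(1).\tag{9}$$
*Each $O(1)$ is bounded by a constant that depends only on $m$.*

Because the bounds are uniform, they hold for every limit point as $\ell,\Lambda\to\infty$. This is true whether $\nu\to0$ is taken before or after these limits.

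### C. Paths in imaginary time

Consider the stationary reversible diffusion with generator $-\Psi^{-1}(H-E)\Psi$. Let $X_t\in\mathbb R^3$ be the displacement of the impurity, with $X_0=0$, and let $Z_t$ be its first component. Expectations and $L^p$ norms for this process are written $\mathbb E$ and $\|\cdot\|_p$, with $p\geq2$. We need three standard facts.

First, let $G$ be a smooth real function, periodic in $x$ and polynomial in the field coordinates. Then
$$\langle G\Psi,(H-E)G\Psi\rangle=\mathbb E\,\Gamma(G),\qquad \Gamma(G)=\tfrac12[G,[H,G]].\tag{10}$$

Second, let $Y=x_1+G$. By reversibility, $Y_t-Y_0$ is half the difference of a forward and a backward martingale, each with quadratic variation $2\int_0^t\Gamma(Y)\,ds$ [12]. The Burkholder–Davis–Gundy inequality gives
$$\|Y_t-Y_0\|_p\le C_p\sqrt t\,\|\Gamma(Y)\|_{p/2}^{1/2}.\tag{11}$$
In particular, $\|X_t\|_p\le C_p\sqrt t$.

Third, integrating out the phonons [13,14] shows that the law of $X$ is the limit, as $T\to\infty$, of Wiener measure reweighted by
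$$\exp\Big[\sum_kV_k^2\iint_{-T<s<s'<T}e^{-\omega_k(s'-s)}\cos k\cdot(X_{s'}-X_s)\,ds\,ds'\Big].\tag{12}$$
The normalization is the vacuum expectation of $e^{-2TH(0)}$. Since $H(0)$ has a gap at finite $\ell$, all moments converge. The size of this gap does not enter any estimate.

The characteristic function of the displacement is
$$F_k(\tau)=\mathbb E\cos k\cdot X_\tau=\langle\psi,e^{-\tau(H(k)-E)}\psi\rangle=\int e^{-\lambda\tau}\,d\rho_k(\lambda).\tag{13}$$
Here $\rho_k$ is a probability measure. It is supported in $[0,\infty)$ because $F_k\le1$.

## II. THE PHONON CURRENT

For a real odd function $\eta_k$, define
$$j_\eta(t)=\sum_kV_k^2\eta_k\iint_{s<t<s'}e^{-\omega_k(s'-s)}\sin k\cdot(X_{s'}-X_s)\,ds\,ds'.\tag{14}$$
For $\eta_k=k_1$ this represents the phonon momentum in imaginary time. Restricting $\eta$ to a set of modes isolates their contribution.

### A. Fluctuations at a fixed time

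Insert the unitary operator $\exp(i\lambda\sum_k\eta_ka_k^\dagger a_k)$ at time zero. In (12), this adds $\lambda\eta_k$ to the argument of the cosine whenever $s<0<s'$. By the Cauchy–Schwarz inequality, the insertion cannot increase the partition function.

Now use $\cos(y+z)-\cos y\ge-z\sin y-z^2/2$ and $\iint_{s<0<s'}e^{-\omega(s'-s)}=\omega^{-2}$. For all real $\lambda$ this gives
$$\mathbb E\,e^{-\lambda j_\eta(0)}\le\exp\Big(\frac{\lambda^2}2\sum_ku_k^2\eta_k^2\Big),
\qquad\text{hence}\qquad
\|j_\eta(0)\|_p\le C_p\Big(\sum_ku_k^2\eta_k^2\Big)^{1/2}.\tag{15}$$
This argument adapts the Gaussian domination of Fröhlich, Simon and Spencer [15].

### B. Spectral density

Let $S(\eta,a;\nu)$ be the spectral density of the stationary process $j_\eta-a\dot Z$, for real $a$. That is, the variable $U=\int hj_\eta\,dt-a\int h\,dZ$ satisfies $\mathbb EU^2=\int|\hat h|^2S\,d\nu/2\pi$. We claim that
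$$S(\eta,a;\nu)=a^2+w_\eta(\nu)-\Big\langle\Theta\psi,\frac{2L}{L^2+\nu^2}\Theta\psi\Big\rangle,\qquad
\Theta=\sum_k(\eta_k+ak_1)a_k^\dagger a_k,\tag{16}$$
where
$$w_\eta(\nu)=\sum_kV_k^2\eta_k^2\int_0^\infty e^{-\omega_k\tau}F_k(\tau)\,q_\nu(\tau)\,d\tau,\qquad
q_\nu(\tau)=\frac{2(1-\cos\nu\tau)}{\nu^2}.\tag{17}$$
Parity gives $\Theta\psi\perp\psi$, so (16) is continuous at $\nu=0$.

To prove the claim, take a real step function $h$ of compact support and replace $H(0)$ by $H(0)-i\lambda h(t)\Theta$. The argument of the cosine in (12) increases by $\lambda(\eta_k+ak_1)\int_s^{s'}h$. Shifting the path by $Z_t\to Z_t-\lambda a\int_0^th$ removes the part containing $ak_1$. The shift produces the Cameron–Martin factor $\exp(\lambda a\int h\,dZ-\frac12\lambda^2a^2\int h^2)$.

Compare the coefficients of $\lambda^2/2$ in the path and operator expressions, and let $T\to\infty$:
$$\mathbb EU^2-a^2\!\int h^2-\sum_kV_k^2\eta_k^2\iint_{s<s'}e^{-\omega_k(s'-s)}F_k(s'-s)\Big(\int_s^{s'}\!h\Big)^2
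=-\iint h(t)h(t')\langle\Theta\psi,e^{-|t-t'|L}\Theta\psi\rangle .$$
Fourier transformation gives (16).

At each frequency, $S$ is a nonnegative quadratic form in $(\eta,a)$. Also $S(0,1;\nu)=D(\nu)$, so $D$ is the spectral density of $\dot Z$.

By (13), the time integral in (17) is an average of $2/[\epsilon(\epsilon^2+\nu^2)]$ over energies $\epsilon\ge\omega_k$. Hence
$$w_\eta(\nu)\le w^0_\eta(\nu):=\sum_k\frac{2V_k^2\eta_k^2}{\omega_k(\omega_k^2+\nu^2)}.\tag{18}$$
For $\nu\le\nu'$, the difference between the values of $2/[\epsilon(\epsilon^2+\nu^2)]$ at $\nu$ and $\nu'$ also decreases with $\epsilon$. The matrix element in (16) decreases with $\nu$. It follows that
$$S(\eta,a;\nu)\le S(\eta,a;\nu')+w^0_\eta(\nu)-w^0_\eta(\nu'),\qquad0\le\nu\le\nu'.\tag{19}$$
This inequality will turn bounds at a fixed time into bounds at a fixed frequency.

Write $w$ and $w^0$ for the case $\eta_k=k_1$. Equations (5) and (16) give
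$$S(k_1,a;\nu)=1+w-2(1+a)+(1+a)^2D.$$
Minimizing over $a$ yields the identity
$$\mathcal M(\nu)=1+w(\nu)-\Delta(\nu),\qquad\Delta(\nu)=\min_aS(k_1,a;\nu)\ge0.\tag{20}$$
Dropping $\Delta$ leaves an upper bound on the mass of the kind introduced by Spohn [16]. The main task is to prove that $\Delta$ stays bounded.

## III. STRONG COUPLING EXPANSION

From now on, constants depend only on $m$ and on the order $p$ of a norm. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

Let $K_*$ be the largest power of two not exceeding $\gamma$. We divide the modes into three kinds of region:

- the ball $\mathcal S_0=\{|k|\le\frac12\}$;
- the shells $\mathcal S_K=\{K/2<|k|\le K\}$, for $K=1,2,4,\dots,K_*$;
- the exterior $\mathcal S_\infty=\{|k|>K_*\}$.

A region label on $j$ or $w^0$ means that $\eta_k=k_1$ in that region and $\eta_k=0$ elsewhere. For a shell, put $n=\gamma/K\ge1$. Equation (2) gives
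$$\omega_k\asymp K^2,\qquad\sum_{\mathcal S_K}u_k^2\asymp n,\qquad\sum_{\mathcal S_K}k_1^2u_k^2\asymp nK^2,\qquad w_K^0(0)\asymp n.\tag{21}$$
In the ball, $\omega_k\asymp|k|$ and $\sum_{\mathcal S_0}V_k^2/k^2\le C\gamma$. In the exterior, $w^0_\infty(\nu)\le C\gamma/K_*\le C$, whatever the cutoff.

### A. A first localization bound

Fix a shell. Define $b_k=a_ke^{ik\cdot x}+u_k$ and
$$N=\sum_{\mathcal S_K}b_k^\dagger b_k,\qquad Q=\sum_{\mathcal S_K}\omega_kb_k^\dagger b_k .$$
The operator $H'=H-Q$ does not involve the modes of the shell. Let $E'$ and $\Psi'$ be its ground state energy and ground state on the remaining variables. Then $H\ge E'+Q$. By translation invariance, we may normalize $\Psi'(x)$ to have Fock space norm one at every $x$.

We bound $E-E'$ by localizing the impurity, in the spirit of Lieb and Thomas [17]. Let $f$ be a real normalized function supported in $|x|\le\lambda$, with $\int|\nabla f|^2\le C\lambda^{-2}$. As a trial state, take $f\Psi'$ times the coherent state of the shell with $a_k=-u_k$. Its energy is
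$$E'+\tfrac12\int|\nabla f|^2+\sum_{\mathcal S_K}\omega_ku_k^2\int|1-e^{ik\cdot x}|^2f^2\le E'+C\lambda^{-2}+CnK^4\lambda^2 .$$
The choice $\lambda=K^{-1}n^{-1/4}$ gives $E\le E'+CK^2\sqrt n$. The unknown, cutoff-dependent energy $E'$ now cancels, leaving
$$N\le CK^{-2}(H-E)+C\sqrt n.\tag{22}$$

For $g$ supported in the shell with $g_{-k}=\bar g_k$, consider the real function
$$\chi(g)=\sum_kg_k(b_k+b_{-k}^\dagger).$$
At fixed $x$ the $b_k$ are canonical operators, so $\chi(g)^2\le4\|g\|^2(N+1)$, where $\|g\|^2=\sum|g_k|^2$. Moreover,
$$\partial_{x_j}\chi(g)=\chi(ik_jg)-2i\sum_kk_jg_ku_k,\qquad
\Gamma(\chi(g))=\tfrac12|\nabla_x\chi(g)|^2+\sum_k\omega_k|g_k|^2.\tag{23}$$

Take $\|g\|=1$ and write $\chi=\chi(g)$. Equations (21) and (23) imply $\Gamma(\chi)\le CK^2(n+N+1)$. For integers $l\ge0$, set
$$I_l=\mathbb E\chi^{2l},\qquad J_l=\langle\chi^l\Psi,(N+1)\chi^l\Psi\rangle .$$
Then $I_{l+1}\le4J_l$, and (22) gives $J_0\le C\sqrt n$. Since $\Gamma(\chi^l)=l^2\chi^{2l-2}\Gamma(\chi)$, Eqs. (10) and (22) give
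$$J_l\le C\sqrt n\,I_l+Cl^2(nI_{l-1}+J_{l-1}).$$
By induction, $I_l\le C_ln^{l/2}$ and $J_l\le C_ln^{(l+1)/2}$. Thus, for general $g$,
$$\|\chi(g)\|_p\le C_pn^{1/4}\|g\|.\tag{24}$$

Now choose $g_k=-ik_1u_k/(2\sum_{\mathcal S_K}k_1^2u_k^2)$ on the shell, so that $\|g\|^2\le C/(nK^2)$. By cubic symmetry, the constant term in the first formula of (23) is $-\delta_{j1}$. The function $Y=x_1+\chi(g)$ therefore satisfies $\partial_{x_j}Y=\chi(ik_jg)$. It plays the role of the centre of the phonon cloud. Equation (24) gives
$$\|\Gamma(Y)\|_p\le C_pn^{-1/2},\qquad\|Y-x_1\|_p\le C_pK^{-1}n^{-1/4}.$$
With (11) and cubic symmetry, we obtain
$$\|X_\tau\|_p\le C_p\,n^{-1/4}K^{-1}(1+K^2\tau).\tag{25}$$

### B. The sharp localization bound

In a shell or in the ball, separate the linear term of the sine in (14). Cubic symmetry removes the transverse components, and
$$j_K(t)=w_K^0(0)\,\frac d{dt}(\pi_K*Z)(t)+R_K(t),\qquad
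\pi_K(t)=\frac1{w_K^0(0)}\sum_{\mathcal S_K}k_1^2u_k^2e^{-\omega_k|t|}.\tag{26}$$
Here $\pi_K$ is a probability density. The first term is the velocity $\dot Z$ filtered with the transfer function $w_K^0(\nu)$. Since $|\sin y-y|\le|y|^3/6$, the remainder obeys
$$\|R_K\|_p\le\sum_{\mathcal S_K}V_k^2|k|^4\int_0^\infty\tau e^{-\omega_k\tau}\|X_\tau\|_{3p}^3\,d\tau.\tag{27}$$

For a shell, (25) and (27) give $\|R_K\|_p\le C_pKn^{1/4}$, while (15) gives $\|j_K\|_p\le C_pKn^{1/2}$. Hence
$$\Big\|\frac d{dt}(\pi_K*Z)\Big\|_p\le C_pKn^{-1/2}.$$

To remove the smoothing, use the identity
$$\pi_K*Z-\pi_{2K}*Z=(\delta_0-\pi_{2K})*(\pi_K*Z)-(\delta_0-\pi_K)*(\pi_{2K}*Z).$$
Because $\int|t|\pi_K\,dt\le CK^{-2}$, its $L^p$ norm is at most $C_p(\gamma K)^{-1/2}$. At the last shell, the bound $\|X_t\|_p\le C_p\sqrt t$ gives $\|Z-\pi_{K_*}*Z\|_p\le C_p/\gamma$. Summing the geometric series, we find $\|Z-\pi_K*Z\|_p\le C_p(\gamma K)^{-1/2}$.

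Together with the bound on the derivative, this improves (25). Inserting the improvement in (27), we have
$$\|X_\tau\|_p\le C_p\,n^{-1/2}K^{-1}(1+K^2\tau),\qquad\|R_K\|_2^2\le CK^2/n.\tag{28}$$
For the ball, use the first bound with $K=1$:
$$\|R_0\|_2\le C\gamma^{-3/2}\sum_{\mathcal S_0}V_k^2|k|^4\omega_k^{-5}\le C\gamma^{-1/2}.$$

### C. The term $\Delta$ is bounded

The function $\eta\mapsto[\min_aS(\eta,a;\nu)]^{1/2}$ is a seminorm. If $\Delta_K$ denotes the minimum for the modes in one region, then
$$\sqrt\Delta\le\sqrt{\Delta_0}+\sum_{\rm shells}\sqrt{\Delta_K}+\sqrt{\Delta_\infty}.$$
In the exterior, the choice $a=0$ in (16) gives $\Delta_\infty\le w^0_\infty\le C$.

For a shell or the ball, fix $\delta>0$. Choose $a=w_K^0(\nu)$ and put $\beta=w_K^0(\nu)-w_K^0(\nu+\delta)$. By (26), the spectral density of $R_K$ at $\nu'$ is $S_R(\nu')=S(\eta,w_K^0(\nu');\nu')$. For $\nu'\in[\nu,\nu+\delta]$, Eq. (19), the triangle inequality and $D\le1$ give
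$$\Delta_K(\nu)\le\beta+S(\eta,a;\nu')\le\beta+2\beta^2+2S_R(\nu').$$
Average over $\nu'$ and use $\int_0^\infty S_R\,d\nu'=\pi\|R_K\|_2^2$:
$$\Delta_K(\nu)\le\beta+2\beta^2+\frac{2\pi}\delta\|R_K\|_2^2.\tag{29}$$

In the ball, $|\partial_\nu w_0^0|\le C\sum_{\mathcal S_0}V_k^2k^2\omega_k^{-4}\le C\gamma$. The choice $\delta=1/\gamma$ gives $\Delta_0\le C$.

In a shell, put $y=\nu/K^2$ and $z=\delta/K^2$. Equations (18) and (21) give
$$\beta\le\frac{Cnz(y+z)}{(1+y^2)^2}.$$
Choose
$$z=\frac1{n\varepsilon},\qquad\varepsilon=\frac{\sqrt y}{1+y^2}+n^{-1/3}\le2 .$$
Then
$$\beta\le\frac{Cy}{\varepsilon(1+y^2)^2}+\frac C{n\varepsilon^2}\le C\varepsilon .$$
By (28), the last term of (29) is also at most $C\varepsilon$. Thus $\Delta_K\le C\varepsilon$.

Both $y$ and $n\ge1$ change geometrically from shell to shell. The sum $\sum_K\sqrt\varepsilon$ is therefore bounded independently of $\nu$ and $\gamma$. We conclude that
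$$0\le\Delta(\nu)\le C\qquad\text{for all }\nu\ge0.\tag{30}$$

### D. The logarithm in the mass

The function $w^0$ is $8\pi\gamma\ell^{-3}$ times the sum of $k_1^2/[(k^2+2)(\omega_k^2+\nu^2)]$. Uniformly in $\nu$, this summand is at most $C(1+|k|)^{-4}$, and its gradient is at most $C|k|^{-1}(1+|k|)^{-4}$. Therefore
$$w^0(\nu)=\frac{16\gamma m^2}{3\pi}\int_0^\infty\frac{k^4\,dk}{(k^2+2)(k^4+2k^2+4m^2\nu^2)}+O\Big(\frac\gamma\Lambda+\frac\gamma\ell\Big)
=\mathcal M_0(\nu)+O(1).\tag{31}$$
The integral follows from
$$\int_0^\infty\frac{k^4\,dk}{(k^2+a^2)(k^2+b^2)(k^2+c^2)}=\frac\pi2\,\frac{ab+bc+ca}{(a+b)(b+c)(c+a)},$$
which holds when $a,b,c$ have positive real parts. Here $c=\sqrt2$, $ab=r^2-1$ and $a+b=\sqrt2\,r$.

Combining (20), (30) and (31), we obtain
$$\mathcal M=\mathcal M_0-\sum_{\rm shells}T_K+O(1),\qquad
T_K=\sum_{\mathcal S_K}V_k^2k_1^2\int_0^\infty e^{-\omega_k\tau}[1-F_k(\tau)]\,q_\nu(\tau)\,d\tau.\tag{32}$$
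The exterior and the ball have been absorbed in $O(1)$. Indeed, the exterior contributes at most $w^0_\infty$. In the ball, (28) gives $1-F_k\le Ck^2(1+\tau)^2/\gamma$, so its contribution is at most $C\gamma^{-1}\sum_{\mathcal S_0}V_k^2|k|^4\omega_k^{-5}\le C$.

We use (32) twice. A rough bound on $T_K$ determines the mean square displacement, which then gives $T_K$ precisely.

In a shell, (28) gives $1-F_k\le C(1+K^2\tau)^2/n$. Since $q_\nu\le\min(\tau^2,4/\nu^2)$ and $\sum_{\mathcal S_K}V_k^2\le CnK^4$,
$$0\le T_K\le\frac C{1+\nu^2/K^4}.\tag{33}$$
The shells with $K\le r$ thus contribute $O(1)$ in total, and
$$|\mathcal M-\mathcal M_0|\le C\,[1+\ln_+(\gamma/r)].$$
Because $\mathcal M\ge1$ and $\mathcal M_0\asymp\gamma/r$, this implies $\mathcal M\ge\gamma/(Cr)$.

It follows that $|D-1/\mathcal M_0|\le C(r/\gamma)^{3/2}$ for $r\le\gamma$. For $r>\gamma$ the same bound follows from $D\le1$. Also, (6) shows that $|1/\mathcal M_0-\sqrt\nu/A|\le C/\gamma$, where $A=\frac43\gamma m^{3/2}$. Hence, for all $\nu\ge0$,
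$$\Big|D(\nu)-\frac{\sqrt\nu}A\Big|\le\frac C\gamma+\frac{C\nu^{3/4}}{\gamma^{3/2}}.\tag{34}$$

Insert this in $\mathbb EZ_\tau^2=\pi^{-1}\int_0^\infty D(\nu)q_\nu(\tau)\,d\nu$ and use $\int_0^\infty(1-\cos s)s^{-3/2}ds=\sqrt{2\pi}$:
$$\mathbb EZ_\tau^2=B\sqrt\tau+O\Big(\frac\tau\gamma+\frac{\tau^{1/4}}{\gamma^{3/2}}\Big),\qquad
B=\frac3{\sqrt{2\pi}\,\gamma m^{3/2}}.\tag{35}$$
The path is therefore subdiffusive for $\gamma^{-2}\ll\tau\ll1$. This range of times produces the logarithm.

Expand the cosine in $F_k$, use $\mathbb E(k\cdot X_\tau)^2=k^2\,\mathbb EZ_\tau^2$, and bound the fourth moment by (28). For $k\in\mathcal S_K$ this gives
$$1-F_k(\tau)=\tfrac12Bk^2\sqrt\tau+O\big(n^{-1}e_K(1+K^2\tau)^4\big),\qquad e_K=K^{-1}+n^{-1/2}.\tag{36}$$
The error contributes $O(e_K)$ to $T_K$, and $\sum_Ke_K\le C$.

For $K>r$, replace $q_\nu$ by $\tau^2$. Since $|q_\nu-\tau^2|\le\nu^2\tau^4/12$, this costs $O(\nu^2/K^4)$. Replacing $k^2+2$ by $k^2$, and the sum by an integral, costs $O(1/K)$. Both errors have bounded sums over these shells.

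After these replacements, $\sum_kV_k^2/\omega_k$ becomes $(2\gamma/\pi)\int dk$ and $k_1^2$ becomes $k^2/3$. The time integral is $\int_0^\infty\tau^{5/2}e^{-\omega\tau}d\tau=\frac{15}8\sqrt\pi\,\omega^{-7/2}$. Each shell with $K>r$ therefore contributes
$$\frac{2\gamma}\pi\cdot\frac B6\cdot\frac{15\sqrt\pi}8\,(2m)^{5/2}\int_{K/2}^K\frac{dk}k=\frac{15m}{2\pi}\ln2.\tag{37}$$
There are $\ln_+(\gamma/r)/\ln2+O(1)$ such shells. This proves (7) and (8).

### E. The logarithm in the energy

Replace $k^2+2$ by $k^2+\kappa^2$ in (2), and call the ground state energy $E_\kappa$. Differentiating the free energy per unit time of (12) gives
$$\frac{\partial E_\kappa}{\partial\kappa^2}=\sum_k\frac{V_k^2}{2(k^2+\kappa^2)}\int_0^\infty(1+\omega_k\tau)e^{-\omega_k\tau}F_k(\tau)\,d\tau.\tag{38}$$

First take $\kappa^2=2$. With $F_k$ replaced by one, the right side is
$$4\pi\gamma\ell^{-3}\sum_k(k^2+2)^{-2}=\frac{\gamma}{2\sqrt2}+O(1).$$
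From this we subtract the same expression with $1-F_k$ in place of $F_k$. The exterior contributes at most $C\gamma/K_*\le C$. The ball contributes at most $C\gamma^{-1}\sum_{\mathcal S_0}V_k^2k^2\omega_k^{-3}\le C$. By (36), each shell contributes
$$\frac{2\gamma}\pi\cdot\frac B4\cdot\frac{5\sqrt\pi}4\sqrt{2m}\,\ln2+O(e_K)=\frac{15\ln2}{8\pi m}+O(e_K).$$

For general $\kappa=\sqrt2\,s$, rescale lengths. The Hamiltonian is unitarily equivalent to $s^2$ times (1) with parameters $(\gamma/s,\Lambda/s,s\ell)$. These satisfy the hypotheses of (7) for $1/\gamma\le s\le1$, because $\ell\ge100\gamma^3$. In this range,
$$\frac{\partial E_\kappa}{\partial\kappa^2}=\frac\gamma{2\sqrt2\,s}-\frac{15}{8\pi m}\ln\frac\gamma s+O(1).\tag{39}$$
For $s\le1/\gamma$, Eq. (38) and $0\le F_k\le1$ give
$$0\le E_\kappa-E_{\rm id}\le\frac{4\pi\gamma}{\ell^3}\sum_k\frac{\kappa^2}{k^2(k^2+\kappa^2)}\le C\gamma\kappa\le C.$$
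Integrating (39) with $d\kappa^2=4s\,ds$ gives (9). The theorem is proved.

## IV. RELAXED EXCITED STATES AND THE ABSORPTION SPECTRUM

The Gaussian ground state of Ref. [2] has
$$E_{\rm LP}=\min_\lambda\Big[\frac3{4\lambda^2}-\frac{2\gamma}\pi\int_0^\infty\frac{k^2e^{-\lambda^2k^2/2}}{k^2+2}\,dk\Big],\qquad
m_{\rm LP}=1+\frac{16\gamma m^2}{3\pi}\int_0^\infty\frac{k^2e^{-\lambda^2k^2/2}}{(k^2+2)^2}\,dk .$$
At large coupling the optimal length is $\lambda\asymp1/\gamma$, so
$$E_{\rm LP}=-\frac{2\gamma^2}{3\pi}+\sqrt2\,\gamma+O(1),\qquad m_{\rm LP}=\frac{2\sqrt2}3\gamma m^2+O(1).$$
By (8), the product state gives the correct leading mass at every mass ratio. Its absolute error, however, diverges:
$$m_{\rm LP}-m^*=\frac{15}{2\pi}\,m_B\ln\alpha+O(1).\tag{40}$$
The product state also reproduces the term $\sqrt2\,\gamma$ in (9) and misses the logarithm there. That logarithm is distinct from the ultraviolet divergence found in Ref. [4], which is contained in $E_{\rm id}$.

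For the first RES, the trial state of Ref. [2] has kinetic energy $5/(4\lambda^2)$. At small $\lambda$, its interaction energy is $49/60$ times that of the ground state with the same $\lambda$. The predicted transition energy is thus asymptotically
$$\epsilon_{\rm RES}=\frac2\pi\Big[\frac13-\frac15\Big(\frac{49}{60}\Big)^2\Big]\gamma^2\approx0.127\,\gamma^2.\tag{41}$$
The theorem determines the exact spectrum far below this energy. The limits in (42) and (43) are taken within the hypotheses of (7).

At fixed frequency, $\gamma D(\nu)$ converges to $\gamma/\mathcal M_0(\nu)$, which is independent of $\gamma$. By (5), $D/\nu^2$ is a Stieltjes transform in $\nu^2$. The continuity and inversion theorems for such transforms give, for $\Omega>0$,
$$\lim_{\gamma\to\infty}\gamma\,\sigma([0,\Omega])=\frac3{2\sqrt2\,m^2}+\frac2\pi\int_0^\Omega{\rm Im}\,\frac\gamma{\mathcal M_0(i\epsilon)}\,\frac{d\epsilon}\epsilon.\tag{42}$$
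There are no further atoms, since $\mathcal M_0$ has no zero for ${\rm Re}\,\nu\ge0$. The function $1+w^0$ is the dynamical mass of the translation-invariant model with a coupling linearized in the impurity position. Equation (42) therefore justifies this type of approximation [7] for the linear response at strong coupling.

Next let $\Omega\to\infty$ with $\Omega/\gamma^2\to0$. By (34), $A\Omega^{-1/2}D(z\Omega)\to\sqrt z$ for each $z>0$. This limit is the transform (5) of the density $\sqrt2/(\pi\sqrt\epsilon)$. The same continuity theorem gives
$$\sigma([0,\Omega])=\frac3{\sqrt2\,\pi m^{3/2}}\,\frac{\sqrt\Omega}\gamma\,[1+o(1)].\tag{43}$$
This holds along every sequence with $1\ll\Omega\ll\gamma^2$. Consequently, for every sufficiently small fixed $c>0$, the weight below $c\gamma^2$ stays bounded away from zero as $\gamma\to\infty$. At fixed mass ratio, the absorption never concentrates at or above the RES transition (41).

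The mass ratio also controls how much weight that transition can carry. Equations (5), (18) and (20) give, at every coupling,
$$\sigma([\Omega,\infty))\le2[1-D(\Omega)]\le2w^0(\Omega).$$
In the infinite volume limit, $w^0(\Omega)\le\mathcal M_0(\Omega)\le A/\sqrt\Omega$. Taking $\Omega=\gamma^2/8$, just below (41), we obtain
$$\limsup_{\ell\to\infty}\sigma([\gamma^2/8,\infty))\le\frac{16\sqrt2}3\Big(\frac{m_B}{m_I}\Big)^{3/2}.\tag{44}$$
For a cesium impurity in a lithium-7 condensate, this is less than $10\%$. The factor $\mu$ is large for both light and heavy impurities, but for a heavy impurity the lines predicted at strong coupling can carry only a small part of the absorption.

## V. CONCLUSIONS

The dynamical mass of the Bogoliubov–Fröhlich polaron has been determined at strong coupling up to an error that is bounded uniformly in coupling, frequency, cutoff and volume. The leading Landau–Pekar mass is exact even though the system is not adiabatic. Subdiffusive motion in imaginary time lowers it by $(15/2\pi)m_B\ln\alpha$, with a coefficient independent of the impurity mass. The same motion gives a logarithmic term in the energy and an $\epsilon^{-1/2}$ absorption continuum below the Relaxed Excited States.

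The bounded remainders have not been evaluated, and the line shape at frequencies of order $\gamma^2$ remains open. All statements concern the Hamiltonian (1), which omits two-phonon scattering.
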